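\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The number of repeated angles in four and five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $n$ points in $\R^5$ span any fixed non-right angle $O(n^{13/5+\epsilon})$ times, which settles the question of whether such an angle can occur a cubic number of times. For every angle, we also construct $n$ points in $\R^4$ that span it $\Omega(n^{7/3})$ times.
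\end{abstract}

\maketitle

\section{Introduction}

The number of times that a pattern can repeat among $n$ points of $\R^d$ depends sharply on $d$. For the \emph{unit distance problem} of Erd\H{o}s~\cite{Erd46}, the count is subquadratic when $d\le 3$, while Lenz observed that two orthogonal circles in $\R^4$ make it quadratic~\cite[\S 5.2]{BMP}. For any pattern, a basic question is therefore to find the first dimension in which the trivial upper bound has the right order. For equilateral triangles, for example, this dimension is six~\cite{AAPS}. \\

This paper answers that question for angles. For $0<\alpha<\pi$, an \emph{$\alpha$-triple} is a triple $(a,b,c)$ of distinct points with $\angle abc=\alpha$, and $b$ is its \emph{apex}. Pach and Sharir showed that $n$ points in the plane span $O(n^2\log n)$ such triples, and that this is sharp for certain angles~\cite{PaS}. Apfelbaum and Sharir proved the bound $O(n^{7/3})$ in $\R^3$~\cite{ApS}. In 1988, Purdy showed that in $\R^4$ the right angle can occur $\Omega(n^3)$ times, but every other angle occurs $o(n^3)$ times~\cite{Pur}. The latter bound was lowered to $O(n^{5/2}\beta(n))$ in~\cite{ApS}, where $\beta$ grows extremely slowly. In $\R^6$, constructions of Lenz type give $\Omega(n^3)$ for every angle. Whether non-right angles can occur $\Omega(n^3)$ times in $\R^5$ was left as an open problem, see~\cite{BP} and~\cite[\S 6.2]{BMP}. To our knowledge, no subcubic bound was known in $\R^5$, and no construction for a non-right angle in $\R^4$ improved on the planar ones. Our main theorem provides both.

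\begin{theorem}\label{mainT}
Let $0<\alpha<\pi$ and $\alpha\ne\pi/2$. For every $\epsilon>0$, any $n$ points in $\R^5$ span $O(n^{13/5+\epsilon})$ $\alpha$-triples, where the constant depends only on $\epsilon$. On the other hand, some set of $n$ points in $\R^4$ spans $\Omega(n^{7/3})$ $\alpha$-triples.
\end{theorem}

Thus an angle $\alpha$ can occur $\Omega(n^3)$ times in $\R^d$ if and only if $d\ge6$, or $d\ge4$ and $\alpha=\pi/2$. We do not determine the exact exponent in $\R^4$ or $\R^5$. \\

The lower bound follows the idea used by Goenka, Moore, and White for unit perimeter triangles~\cite{GMW}. One fixes a vertex, takes an extremal point-line configuration, and represents each line by a single new point, in such a way that every incidence turns into the required triple. For angles with one endpoint fixed in the plane, the order $n^{4/3}$ was found by Palsson, Senger, and Wolf~\cite{PSW}. We lift the fixed vertex off the plane, where it can be replaced by a whole circle as in Lenz's example. The upper bound starts with a transfer in the opposite direction, from $\R^5$ to a pair of lines in the plane. This shows that three endpoints on each side leave only boundedly many apexes. We then pass to the sphere of directions at each apex, as in~\cite{ApS}, and use polynomial partitioning. Both bounds are proved in Section~\ref{proofsec}, apart from two partitioning estimates that are established in Section~\ref{partsec}. \\

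Repeated angles are closely tied to the problem of Erd\H{o}s and Purdy on mutually similar triangles~\cite[\S 6.1]{BMP}. In $\R^5$, the maximum number of mutually congruent triangles is $\Theta(n^{7/3})$~\cite{AgS}. For similar triangles, the best bound that we know of is $O(n^{8/3})$, due to Agarwal, Apfelbaum, Purdy, and Sharir~\cite{AAPS}. We improve this as well.

\begin{theorem}\label{simT}
For every $\epsilon>0$, any $n$ points in $\R^5$ span $O(n^{13/5+\epsilon})$ triangles similar to a given non-degenerate triangle.
\end{theorem}

Theorem~\ref{simT} follows by applying Theorem~\ref{mainT} to an acute angle of the given triangle.

\section{Proof of Theorem~\ref{mainT}}\label{proofsec}

\noindent\textbf{Upper bound.} Put $\kappa=\cos\alpha$, so that $0<|\kappa|<1$, and let $S$ be the unit sphere in $\R^5$. In the proof of the upper bound, a \emph{circle} is a circle of positive radius contained in $S$. Any three distinct points of $S$ lie on exactly one circle. For a circle $\gamma$, define
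\[ \gamma^*=\{w\in S: u\cdot w=\kappa \text{ for all } u\in\gamma\}. \]
A point $w\in S$ belongs to $\gamma^*$ as soon as $u\cdot w=\kappa$ holds for three points $u\in\gamma$. Suppose that $\gamma^*$ is nonempty. Since $\kappa\neq0$, the plane of $\gamma$ avoids the origin, and so any three points of $\gamma$ are linearly independent. Hence $\gamma^*$ is the intersection of $S$ with a $2$-flat, that is, a point or a circle. If it is a circle, then $\gamma^{**}=\gamma$, and we call $(\gamma,\gamma^*)$ a \emph{polar pair}. By a \emph{cone} we mean a set
\[ K(b,\gamma)=\{b+ru: r\in\R,\ u\in\gamma\}, \]
where $b\in\R^5$ and $\gamma$ belongs to a polar pair. It is the set of real points of an irreducible quadric surface in a $3$-flat. \\

A single point $b$ can be the apex of $\Omega(n^2)$ triples, with endpoints on $K(b,\gamma)$ and $K(b,\gamma^*)$. We rule out many such apexes in three steps.

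\begin{enumerate}[label=(\arabic*),leftmargin=4\parindent]
\item Three points on each of the two cones determine $b$ up to $O(1)$ choices.
\item All but $O(n^{13/5+\epsilon})$ triples come from pairs of cones that carry many directions. At each apex, these cones account for $O(n)$ endpoints in total.
\item There is a small family of three-point sets that covers almost all the points on every cone. Step (1) is applied only to pairs of sets from this family.
\end{enumerate}

For the first step, we place the six points on two lines in the plane, meeting at angle $\alpha$, according to their signed distances from $b$. This preserves the nine distances between the two sides. For perpendicular lines, the resulting framework is Dixon's flexible mechanism~\cite{Dix}. For other angles it can move only in a degenerate way, which we exclude separately.

\begin{lemma}\label{lem:rigid}
Let $A=\{a_1,a_2,a_3\}$ and $C=\{c_1,c_2,c_3\}$ be three-element subsets of $\R^5$. There are at most $2\cdot3^{10}$ points $b\in\R^5$ for which the system
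\begin{equation}\label{eq:system}
r_i^2=|a_i-b|^2,\qquad s_j^2=|c_j-b|^2,\qquad (a_i-b)\cdot(c_j-b)=\kappa r_is_j \qquad (1\le i,j\le 3)
\end{equation}
has a solution in real numbers $r_i,s_j$.
\end{lemma}

\begin{proof}
A subset of $\R^m$ defined by polynomial equations of degree at most $k$ has at most $k(2k-1)^{m-1}$ connected components~\cite{Mil}. So the solutions $(b,r,s)\in\R^{11}$ of \eqref{eq:system} form at most $2\cdot 3^{10}$ components. If $b$ takes finitely many values, then it is constant on each component. It is therefore enough to prove finiteness.

We may discard the solutions with $b\in A\cup C$. For the others, $u_i=(a_i-b)/r_i$ and $w_j=(c_j-b)/s_j$ are unit vectors with $u_i\cdot w_j=\kappa$. If $u_i=u_{i'}$ for some $i\ne i'$, then $b$ lies on the line $a_ia_{i'}$, and the line $bc_1$ meets this line at the nonzero angle $\arccos|\kappa|$. This leaves at most two positions for $b$. The same applies to the $w_j$, so we may also discard all solutions in which two of the $u_i$ or two of the $w_j$ coincide.

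In any remaining solution, the $u_i$ and the $w_j$ lie on the two circles of a polar pair. In particular, each of these triples is linearly independent, and so neither $A$ nor $C$ is collinear. The span of $u_1,u_2,u_3$ is orthogonal to the independent vectors $w_2-w_1$ and $w_3-w_1$. Hence $A\cup C\cup\{b\}$ affinely spans $\R^5$, and $A\cup C$ spans a flat of dimension at least four. It follows that the numbers $r_i,s_j$ leave at most two positions for $b$.

Write $d_{ij}=|a_i-c_j|$. Then \eqref{eq:system} gives
\begin{equation}\label{eq:cos}
d_{ij}^2=r_i^2+s_j^2-2\kappa r_is_j
\end{equation}
and
\begin{equation}\label{eq:mixed}
(a_i-a_{i'})\cdot(c_j-c_{j'})=\kappa(r_i-r_{i'})(s_j-s_{j'}).
\end{equation}
By \eqref{eq:cos}, the value of any one of the six numbers $r_i,s_j$ leaves finitely many choices for the other five. So it suffices to show that one of them takes finitely many values. \\

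First suppose that the left side of \eqref{eq:mixed} is nonzero for some indices, say for $i=j=1$ and $i'=j'=2$. Put $r_1=p+x$, $r_2=p-x$, $s_1=q+y$, and $s_2=q-y$. Take signed sums of the four equations \eqref{eq:cos} with $i,j\le2$. Since $\kappa\ne0$, they show that
\[ M_0=p^2+q^2-2\kappa pq+x^2+y^2,\quad M_1=x(p-\kappa q),\quad M_2=y(q-\kappa p),\quad M_3=xy \]
depend only on $A$, $C$, and $\kappa$. Also $M_3\ne0$ by \eqref{eq:mixed}. From the identity
\[ (1-\kappa^2)(p^2+q^2-2\kappa pq)=(p-\kappa q)^2+(q-\kappa p)^2+2\kappa(p-\kappa q)(q-\kappa p) \]
we obtain
\[ M_0=x^2+\frac{M_3^2}{x^2}+\frac1{1-\kappa^2}\left(\frac{M_1^2}{x^2}+\frac{M_2^2x^2}{M_3^2}+\frac{2\kappa M_1M_2}{M_3}\right). \]
After multiplication by $x^2$, this is a quartic equation in $x$ with leading coefficient at least $1$. Each value of $x$ determines $y$, then $p-\kappa q$ and $q-\kappa p$, and then $p$. Hence $r_1$ takes at most four values. \\

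Now suppose that the left side of \eqref{eq:mixed} always vanishes. Then every solution has $r_1=r_2=r_3$ or $s_1=s_2=s_3$. By symmetry, we need only consider the solutions with $r_1=r_2=r_3=r$. Assume for a contradiction that infinitely many values of $r$ occur. By \eqref{eq:cos}, the distance $d_{ij}=d_j$ does not depend on $i$. Move the origin to the circumcenter of $A$, and let $\rho>0$ be the circumradius. The points $b,c_1,c_2,c_3$ are each equidistant from the $a_i$, so they lie in the three-dimensional subspace $\Lambda$ orthogonal to the plane of $A$. In particular $d_j\ge\rho$. Equations \eqref{eq:system} and \eqref{eq:cos} now give
\[ |b|^2=r^2-\rho^2,\qquad b\cdot c_j=r^2-\rho^2-\kappa rs_j,\qquad s_j=\kappa r\pm\sqrt{d_j^2-(1-\kappa^2)r^2}. \]
Let $I$ be the open interval on which $(1-\kappa^2)r^2<\min_j d_j^2$. It contains $0$, and every value of $r$ lies in its closure. Fix a choice of the three signs that occurs for infinitely many $r\in I$. For these solutions $b\cdot c_j=f_j(r)$, where each $f_j$ is an analytic semialgebraic function on $I$ with
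\[ f_j(0)=-\rho^2. \]
An analytic semialgebraic function on $I$ with infinitely many zeros vanishes on a subinterval, and hence on all of $I$.

If $c_1,c_2,c_3$ are linearly independent, then they form a basis of $\Lambda$. There is then a positive definite quadratic form $G$ with $|z|^2=G(z\cdot c_1,z\cdot c_2,z\cdot c_3)$ for all $z\in\Lambda$. We conclude that $G(f_1(r),f_2(r),f_3(r))=r^2-\rho^2$ throughout $I$, which is impossible at $r=0$. Otherwise there is a nontrivial relation $\sum_j t_jc_j=0$, and $\sum_j t_j\ne0$ because $C$ is not collinear. In this case $\sum_jt_jf_j(r)=0$ throughout $I$, which again fails at $r=0$.
\end{proof}

For a finite nonempty set $X\subset S$, call a circle \emph{$X$-heavy} if it contains at least $3\sqrt{|X|}$ points of $X$. Since two circles share at most two points, any distinct circles $\gamma_1,\dots,\gamma_k$ satisfy $\sum_i|\gamma_i\cap X|\le|X|+k(k-1)$. This cannot hold for $k=\lceil\sqrt{|X|}\,\rceil$ heavy circles. So there are at most $\sqrt{|X|}$ of them, and
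\begin{equation}\label{eq:heavy}
\sum_{\gamma\ X\text{-heavy}}|\gamma\cap X|\le2|X|.
\end{equation}
A polar pair $(\gamma,\gamma^*)$ is \emph{heavy for $(U,W)$} if $\gamma$ is $U$-heavy and $\gamma^*$ is $W$-heavy. Steps (2) and (3) rest on the next two propositions, whose proofs are in Section~\ref{partsec}. Here and below, $\eta>0$ is arbitrary and implicit constants depend only on $\eta$.

\begin{prop}\label{prop:sphere}
Let $U,W\subset S$ be finite sets with $|U|\ge|W|\ge1$. All but $O(|U||W|^{3/5+\eta})$ of the pairs $(u,w)\in U\times W$ with $u\cdot w=\kappa$ lie in $\gamma\times\gamma^*$ for some polar pair that is heavy for $(U,W)$.
\end{prop}

\begin{prop}\label{prop:cover}
Let $P$ be a set of $n$ points in $\R^5$. There is a family $\T$ of $O(n^{6/5})$ three-element subsets of $P$ such that, for every cone $K$, all but $O(n^{3/5+\eta})$ points of $P\cap K$ belong to a member of $\T$ that is contained in $K$.
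\end{prop}

We now count the $\alpha$-triples in a set $P$ of $n\ge2$ points in $\R^5$. By the Szemer\'edi--Trotter theorem~\cite{SzT}, applied after a generic projection to the plane, the number of lines with at least $k\ge2$ points of $P$ is $O(n^2/k^3+n/k)$. Summing dyadically, the lines with more than $\sqrt n$ points have $O(n\log n)$ incidences with $P$. Once $a$, $c$, and the line $bc$ are chosen, there are at most two choices for $b$. Hence $O(n^2\log n)$ triples have more than $\sqrt n$ points on the line $bc$, and the same is true for the line $ab$. We set these triples aside.

For $b\in P$ and a power of two $\mu$ with $1\le\mu\le\sqrt n$, let $U_{b,\mu}$ be the set of $u\in S$ such that the open ray from $b$ in direction $u$ contains at least $\mu$ and fewer than $2\mu$ points of $P$. Each pair $(b,u)$ with $u\in U_{b,\mu}$ determines an oriented line with at least $\mu+1$ points, and each oriented line arises at most $\mu$ times. Therefore
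\begin{equation}\label{eq:rays}
\mu|U_{b,\mu}|\le n\qquad\text{and}\qquad\sum_{b\in P}|U_{b,\mu}|=O(n^2/\mu^2).
\end{equation}
Fix two such powers $\mu$ and $\nu$, and write $U_b=U_{b,\mu}$ and $W_b=U_{b,\nu}$. We count the $\alpha$-triples $(a,b,c)$ in which the directions from $b$ to $a$ and to $c$ form a pair $(u,w)\in U_b\times W_b$.

For a given apex, each pair of directions accounts for fewer than $4\mu\nu$ triples. We apply Proposition~\ref{prop:sphere}, exchanging the two sets if necessary. Up to a constant factor, the number of triples whose directions do not lie in a heavy polar pair for $(U_b,W_b)$ is at most
\[ n^\eta\mu\nu\sum_{b\in P}\left(|U_b||W_b|^{3/5}+|W_b||U_b|^{3/5}\right). \]
This is $O(n^{13/5+\eta})$, since \eqref{eq:rays} and H\"older's inequality give
\[ \mu\nu\sum_{b\in P}|U_b||W_b|^{3/5}\le n\nu\cdot n^{2/5}\Big(\sum_{b\in P}|W_b|\Big)^{3/5}=O(n^{13/5}\nu^{-1/5}), \]
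and the second sum is symmetric.

It remains to consider the heavy pairs. Given $b$ and a polar pair $(\gamma,\gamma^*)$ that is heavy for $(U_b,W_b)$, let $A_\gamma$ and $C_\gamma$ consist of the points of $P$ whose directions from $b$ lie in $\gamma\cap U_b$ and in $\gamma^*\cap W_b$, respectively. For each $b$, equations \eqref{eq:heavy} and \eqref{eq:rays} yield
\[ \sum_\gamma\left(|A_\gamma|+|C_\gamma|\right)\le4\mu|U_b|+4\nu|W_b|\le8n. \]
Take $\T$ from Proposition~\ref{prop:cover}. Among the pairs $(a,c)\in A_\gamma\times C_\gamma$, there are $O(n^{3/5+\eta}(|A_\gamma|+|C_\gamma|))$ in which $a$ is an exceptional point of $K(b,\gamma)$ or $c$ is an exceptional point of $K(b,\gamma^*)$. Summing over $\gamma$ and $b$ gives $O(n^{13/5+\eta})$ triples. For every other triple there are $A,C\in\T$ with
\[ a\in A\subset K(b,\gamma)\qquad\text{and}\qquad c\in C\subset K(b,\gamma^*). \]
Writing the points of $A$ as $b+r_iu_i$ with $u_i\in\gamma$, and those of $C$ as $b+s_jw_j$ with $w_j\in\gamma^*$, we get a solution of \eqref{eq:system}. By Lemma~\ref{lem:rigid}, there are $O(|\T|^2)=O(n^{12/5})$ such triples. Adding up over the $O(\log^2n)$ choices of $(\mu,\nu)$, with $\eta=\epsilon/2$, proves the upper bound. \\

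\noindent\textbf{Lower bound.} Let $\Pi=\R^2\times\{(0,0)\}\subset\R^4$, and let $\Gamma$ be the unit circle in the orthogonal plane $\{(0,0)\}\times\R^2$. For an oriented line $\ell\subset\Pi$, let $e_\ell$ be its unit direction and $p_\ell$ its closest point to the origin. The construction has three steps.

\begin{enumerate}[label=(\arabic*),leftmargin=4\parindent]
\item In $\Pi$, take Elekes's configuration~\cite{Ele} of the $2k^3$ points $[k]\times[2k^2]$ and the $k^3$ lines $y=mx+h$ with $m\in[k]$ and $h\in[k^2]$, where $[k]=\{1,\dots,k\}$. It has $k^4$ incidences. Orient each line by increasing $x$.
\item Apply the affine map $(x,y)\mapsto(x+2|\cot\alpha|,\tau y)$ with $\tau>0$. As $\tau\to0$, all the lines tend to the $x$-axis. So we can fix $\tau$ such that $|p_\ell|\le1$ and $c\cdot e_\ell>2|\cot\alpha|$ for every line $\ell$ and every point $c$ of the new configuration.
\item Replace each line $\ell$ by the point
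\[ f(\ell)=p_\ell-\cot\alpha\,\sqrt{1+|p_\ell|^2}\;e_\ell, \]
and add any $k^3$ points of $\Gamma$. The resulting set has at most $4k^3$ points.
\end{enumerate}

The following lemma shows that $f$ converts incidences into angles.

\begin{lemma}\label{lem:transfer}
If $a\in\Gamma$ and $c=f(\ell)+te_\ell$ with $t>0$, then $(a,f(\ell),c)$ is an $\alpha$-triple.
\end{lemma}

\begin{proof}
The vector $a-p_\ell$ is orthogonal to $e_\ell$ and has length $\sigma=\sqrt{1+|p_\ell|^2}$. Hence
\[ a-f(\ell)=(a-p_\ell)+\sigma\cot\alpha\;e_\ell \]
has length $\sigma/\sin\alpha$, and its inner product with $e_\ell$ is $\sigma\cot\alpha$. The cosine of its angle with $e_\ell$ is therefore $\cos\alpha$.
\end{proof}

If $(c,\ell)$ is one of the $k^4$ incidences, then step (2) gives $c\cdot e_\ell>2|\cot\alpha|\ge f(\ell)\cdot e_\ell$. So Lemma~\ref{lem:transfer} applies to $c$ and to each of the $k^3$ chosen points of $\Gamma$. Different incidences give different triples, because the distinct points $f(\ell)$ and $c$ determine $\ell$. We obtain $k^7$ triples on at most $4k^3$ points. Taking $k=\lfloor(n/4)^{1/3}\rfloor$ and adding arbitrary points proves the lower bound.

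\begin{remark}
The cubic examples in $\R^6$ can be seen by rotating the apex instead of an endpoint. In $\R^5=\R^2\times\R^2\times\R$, as $z$ runs over the unit vectors of $\R^2$, the points $(\sqrt{1-|\kappa|}\,z,0,\sqrt{|\kappa|})$ and $(0,\sqrt{1-|\kappa|}\,z,\kappa/\sqrt{|\kappa|})$ trace a polar pair. Choose a short arc of each circle in a common open hemisphere, and project both arcs radially onto the hyperplane tangent at its pole. In $\R^6$, the origin can be rotated about this $4$-flat, and it sweeps out a circle of apexes. This is the freedom that is missing in Lemma~\ref{lem:rigid}.
\end{remark}

\section{Partitioning Estimates}\label{partsec}

This section contains the proofs of Propositions~\ref{prop:sphere} and~\ref{prop:cover}. Varieties are complex subvarieties of $\C^5$, and $Z(g)$ is the complex zero set of a polynomial $g$. The \emph{cells} of a real polynomial $g$ are the connected components of $\R^5\setminus Z(g)$. Besides B\'ezout's inequality, we use two known results. The first is a version of the partitioning theorem of Guth and Katz~\cite{GK}.

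\begin{enumerate}[label=(P\arabic*),leftmargin=4\parindent]
\item Let $V$ be an irreducible variety of dimension $j\ge1$, let $Q\subset V\cap\R^5$ be finite, and let $R>1$. Some real polynomial of degree $O(R)$, not identically zero on $V$, has at most $|Q|/R^j$ points of $Q$ in each cell~\cite[Lemma~3.1]{MP}.
\item A variety of dimension at most $e$ meets $O(M^e)$ cells of a real polynomial of degree at most $M$, where $M\ge1$ and the constant depends only on the sum of the degrees of the components of the variety~\cite{BB}, \cite[Theorem~A.2]{SoT}.
\end{enumerate}

Iterating partitions of bounded degree is a standard technique, see~\cite{AMS,FPSSZ,SoT}. We need a form of it that keeps track of curves, surfaces, and hyperplanes at the same time.

\begin{lemma}\label{lem:tree}
Let $V$ be either $\C^5$ or the quadric $z_1^2+\dots+z_5^2=1$, and let $d=\dim V$. Let $P\subset V\cap\R^5$ with $1\le|P|\le n$. There is a rooted tree of depth $O(\log 2n)$, in which each node $v$ carries a nonempty set $P_v$, an irreducible variety $V_v\supset P_v$ of degree $O(1)$, and numbers $F_v,D_v\ge1$, with the following properties.
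\begin{enumerate}[label=\textup{(\alph*)}]
\item The root carries $P$, $V$, and $F_v=D_v=1$. The leaves are the nodes with $\dim V_v=1$.
\item Every other node $v$ has $\dim V_v\ge2$ and has $O(1)$ children, whose sets partition $P_v$. Each child $v'$ satisfies $V_{v'}\subset V_v$, $F_v\le F_{v'}=O(F_v)$, and $D_v\le D_{v'}$.
\item Every node satisfies $|P_v|\le n/F_v$ and $D_v^2\le F_v\le D_v^d$.
\item Let $Y$ be an irreducible variety of degree at most two, and say that $Y$ \emph{crosses} $v$ if $Y\cap P_v\ne\emptyset$ and $V_v\not\subset Y$. For $x\ge1$, the variety $Y$ crosses $O(n^\eta x)$ nodes with $F_v/D_v\le x$. If $\dim Y=2$, it crosses $O(n^\eta x)$ nodes with $F_v^{2/3}\le x$. If $\dim Y=1$, it crosses $O(n^\eta x)$ nodes with $D_v\le x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We will choose constants $R_5,R_4,R_3,R_2\ge2$, in this order. Given a node $v$ with $j=\dim V_v\ge2$, apply (P1) to $P_v$ and $V_v$ with $R=R_j$, and call the polynomial $g$. For each cell that meets $P_v$, create a child $v'$ holding the points of $P_v$ in that cell, with
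\[ V_{v'}=V_v,\qquad F_{v'}=R_j^jF_v,\qquad D_{v'}=R_jD_v. \]
We call this a \emph{cell step}. Assign each remaining point of $P_v$ to one irreducible component of $V_v\cap Z(g)$ that contains it. Each component that receives a point becomes the variety of a child, with $F_v$ and $D_v$ unchanged. These components have dimension $j-1$, and their degrees add up to at most $\deg V_v\deg g$. In particular, the degree of a $j$-dimensional variety in the tree is bounded in terms of the $R_i$ with $i>j$. Properties (a)--(c) follow from the construction. The depth is $O(\log2n)$ because $F_v\le n$ and the dimension drops at most four times along a path.

For (d), put $e_j=\min(\dim Y,j-1)$. If $Y$ crosses a node $v$ with $\dim V_v=j\ge2$, then $Y\cap V_v$ has dimension at most $e_j$. By (P2), it meets at most $\lambda_jR_j^{e_j}$ cells, where $\lambda_j$ depends only on the $R_i$ with $i>j$. We choose $R_j$ so that $\lambda_j\le R_j^\eta$.

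Define the \emph{type} of a node $v$ to be $(\dim V_v,k_2,\dots,k_5)$, where $k_j$ is the number of cell steps taken in dimension $j$ between the root and $v$. The type determines the order of the cell steps and the drops in dimension, and we have $F_v=\prod_jR_j^{jk_j}$ and $D_v=\prod_jR_j^{k_j}$. If $Y$ crosses a node, then it crosses the parent. Each drop in dimension offers $O(1)$ children, so the number of crossed nodes of a given type is
\[ O\Big(D_v^\eta\prod_jR_j^{e_jk_j}\Big). \]
The product is at most $F_v/D_v$, since $e_j\le j-1$. If $\dim Y=2$, then $e_j\le2j/3$ for all $j\ge2$, and the product is at most $F_v^{2/3}$. If $\dim Y=1$, the product equals $D_v$. Finally, $D_v^\eta\le n^{\eta/2}$, and there are $O(\log^42n)=O(n^{\eta/2})$ types.
\end{proof}

Applying the lemma to cones produces the covering family of step (3).

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
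Build the tree of Lemma~\ref{lem:tree} for $P$, with $V=\C^5$. Call a node \emph{small} if $F_v\ge n^{9/10}$, in which case $|P_v|\le n^{1/10}$. The \emph{block} of a point $p\in P$ is the first node containing $p$, going down from the root, that is small or a leaf. The blocks partition $P$. By (b), all blocks and their ancestors satisfy $F_v=O(n^{9/10})$.

Put into $\T$ all three-element subsets of each small block. There are at most $n\cdot n^{1/5}$ of these. In addition, for every node with $|P_v|\ge3$, add at most $|P_v|$ three-element subsets of $P_v$ whose union is $P_v$. This adds $O(n\log2n)$ sets.

Let $K$ be a cone, and let $Y$ be the irreducible quadric surface with $Y\cap\R^5=K$. Call a point \emph{covered} if it belongs to a member of $\T$ contained in $K$. By (d), the surface $Y$ crosses $O(n^{3/5+\eta})$ blocks and ancestors of blocks. Each crossed block contains $O(1)$ uncovered points of $K$. Indeed, if it is a leaf, then $|Y\cap V_v|=O(1)$ by B\'ezout's inequality. If it is small, then either $|K\cap P_v|\le2$ or every point of $K\cap P_v$ is covered.

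Now let $p\in P\cap K$ be a point whose block is not crossed, so that the variety of its block lies in $Y$. Let $v$ be the first node containing $p$ with $V_v\subset Y$. It is not the root, and its parent is a crossed ancestor of a block. Hence there are $O(n^{3/5+\eta})$ possibilities for $v$. As $P_v\subset K$, every point of $P_v$ is covered unless $|P_v|\le2$. Altogether, $O(n^{3/5+\eta})$ points of $P\cap K$ are uncovered.
\end{proof}

We next consider the sphere of directions. For semialgebraic graphs in four dimensions that contain no $K_{k,k}$, with $k$ fixed, the exponent $8/5$ is due to Fox, Pach, Sheffer, Suk, and Zahl~\cite{FPSSZ}. The next lemma shows that, for our graph, the same exponent holds when complete bipartite subgraphs with about $\sqrt N$ vertices on each side are allowed.

\begin{lemma}\label{lem:balanced}
Let $U,W\subset S$ be nonempty sets with at most $N$ points each. Let $E\subset U\times W$ be a bipartite graph all of whose edges $(u,w)$ satisfy $u\cdot w=\kappa$. If every vertex has fewer than $3\sqrt N$ neighbors on each circle, then $|E|=O(N^{8/5+\eta})$.
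\end{lemma}

\begin{proof}
Build one tree for $U$ and one for $W$, using Lemma~\ref{lem:tree} with $n=N$ and with $V$ the quadric, so that $d=4$. For $w\in\R^5$, let $H_w=\{z\in\C^5:\sum_iz_iw_i=\kappa\}$.

Let $u\in U$, and let $V(u)$ be the curve at the leaf containing $u$. The set of $w\in\R^5$ with $V(u)\subset H_w$ is empty or a flat that avoids the origin. We claim that its dimension is at most two. Otherwise it contains four linearly independent vectors, and $V(u)$ lies in a line $\{u+t\xi:t\in\C\}$ with $\xi\in\R^5\setminus\{0\}$. This is impossible, since such a line meets the quadric in at most two points. So the points of $S$ in this flat lie on one circle, and fewer than $3\sqrt N$ of them are neighbors of $u$. Delete the corresponding edges for every $u$, and do the same with $U$ and $W$ exchanged. We lose $O(N^{3/2})$ edges. For each remaining edge $(u,w)$, the hyperplane $H_w$ crosses every node containing $u$ in the tree of $U$, and $H_u$ crosses every node containing $w$ in the tree of $W$.

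In either tree, call a node \emph{fine} if $F_v^2/D_v\ge N^{7/5}$. This time, the \emph{block} of a point is the first node containing it that is fine or a leaf. By (b), every block satisfies $F_v^2/D_v=O(N^{7/5})$. Since $F_v\le D_v^4$, we get
\[ F_v/D_v\le(F_v^2/D_v)^{3/7}=O(N^{3/5}). \]
By (d), each vertex therefore has neighbors in $O(N^{3/5+\eta})$ blocks of the opposite side. It has $O(1)$ neighbors in any leaf, by B\'ezout's inequality. So we can delete all points whose block is a leaf, at a cost of $O(N^{8/5+\eta})$ edges. The remaining blocks are fine and have $\dim V_v\ge2$. \\

On each side, divide the remaining points into $O(\log2N)$ classes, according to the power of two $\Delta$ for which their block has $\Delta\le D_v<2\Delta$. Consider a class $X$ with parameter $\Delta$, and call a three-element subset of $X$ \emph{local} if it lies in one block. Each block of $X$ has $|P_v|^2\le N^2/F_v^2\le N^{3/5}/\Delta$, so
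\begin{equation}\label{eq:local}
\text{the number of local subsets of $X$ is at most }N^{8/5}/\Delta.
\end{equation}
The complex conic containing a circle crosses every block that the circle meets. By (d), a circle meets at most $L_\Delta=\lambda N^\eta\Delta$ blocks of $X$, for a constant $\lambda\ge1$. Suppose that it contains $m\ge4L_\Delta$ points of $X$, with $m_i$ of them in the $i$th of these blocks. By H\"older's inequality, the number of local subsets on it is
\[ \sum_i\binom{m_i}3\ge\frac16\sum_i\max(m_i-2,0)^3\ge\frac{(m-2L_\Delta)^3}{6L_\Delta^2}\ge\frac{m^2}{12L_\Delta}. \]
Each local subset lies on only one circle, and so \eqref{eq:local} gives
\begin{equation}\label{eq:rich}
\sum_{\gamma:\,|\gamma\cap X|\ge4L_\Delta}|\gamma\cap X|^2\le\frac{12L_\Delta N^{8/5}}\Delta=O(N^{8/5+\eta}).
\end{equation}

Now fix classes $U'\subset U$ and $W'\subset W$, with parameters $\Delta$ and $\Delta'$. By symmetry, we may assume that $\Delta\ge\Delta'$. For each polar pair with $|\gamma^*\cap W'|\ge4L_\Delta$, delete the edges between $\gamma\cap U'$ and $\gamma^*\cap W'$. Their number is at most the square of the larger of $|\gamma\cap U'|$ and $|\gamma^*\cap W'|$, and this larger value is at least $4L_\Delta\ge4L_{\Delta'}$. Either circle of a polar pair determines the other. Hence \eqref{eq:rich}, applied to $U'$ and to $W'$, shows that $O(N^{8/5+\eta})$ edges are deleted in all.

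The common neighbors of three points of $U'$ lie in $\gamma^*$, where $\gamma$ is the circle through these points. After the deletion, any three points of $U'$ therefore have fewer than $4L_\Delta$ common neighbors in $W'$. Let $m_{v,w}$ be the number of remaining neighbors of $w\in W'$ in a block $v$ of $U'$. We saw that $m_{v,w}>0$ for only $O(N^{8/5+\eta})$ pairs $(v,w)$. Using \eqref{eq:local} and the inequality $m\le2+\binom m3$, we obtain
\[ \sum_{v,w}m_{v,w}\le O(N^{8/5+\eta})+\sum_{v,w}\binom{m_{v,w}}3\le O(N^{8/5+\eta})+\frac{4L_\Delta N^{8/5}}\Delta=O(N^{8/5+\eta}). \]
There are $O(\log^22N)$ pairs of classes, and this factor is absorbed by running the argument with $\eta/2$ in place of $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
Put $N=|W|$. Let $E$ be the graph of pairs $(u,w)\in U\times W$ with $u\cdot w=\kappa$ that lie in no heavy polar pair. For every $W$-heavy circle $\delta$, delete the edges in $\delta^*\times\delta$. If $\delta^*$ is a $U$-heavy circle, then $E$ has no such edges. Otherwise $|\delta^*\cap U|<3\sqrt{|U|}$. By \eqref{eq:heavy}, at most $6N\sqrt{|U|}\le6|U|\sqrt N$ edges are deleted.

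Split $U$ into at most $2|U|/N$ nonempty sets $U_i$ with at most $N$ points each. For every $i$ and every circle $\gamma$ with $|\gamma\cap U_i|\ge3\sqrt N$, delete the edges in $(\gamma\cap U_i)\times\gamma^*$. If $\gamma^*$ is a $W$-heavy circle, then these edges are already gone. Otherwise $|\gamma^*\cap W|<3\sqrt N$. The circles $\gamma$ in question are $U_i$-heavy, so by \eqref{eq:heavy} we delete at most $6N^{3/2}$ edges for each $i$.

Consider the remaining graph between $U_i$ and $W$. If some $u\in U_i$ had at least $3\sqrt N$ neighbors on a circle $\delta$, then $\delta$ would be $W$-heavy and $u$ would lie in $\delta^*$, so these edges would have been deleted in the first round. In the same way, the second round ensures that every $w\in W$ has fewer than $3\sqrt N$ neighbors in $U_i$ on each circle. By Lemma~\ref{lem:balanced}, this graph has $O(N^{8/5+\eta})$ edges. Summing over $i$ gives $|E|=O(|U|N^{3/5+\eta})$.
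\end{proof}

\end{document}
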